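\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}

\title{Norming functionals, amenable actions and bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Brodzki, Niblo, Nowak and Wright which characterises topologically amenable actions by invariant means, by the Johnson class, and by bounded cohomology with coefficients in duals of $\ell^1$-geometric modules. The analysis reduces to one observation: in such a module, a functional which norms a vector $v$ also norms $tv$ for every non-negative continuous function $t$.
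\end{abstract}

\maketitle

\section{Introduction}

Amenability of a discrete group can be expressed either by the existence of an invariant mean or, following Johnson \cite{Johnson}, by the vanishing of bounded cohomology with dual coefficients. Brodzki, Niblo, Nowak and Wright \cite{BNNW}, continuing the work of \cite{BNW,DN}, carried both descriptions over to topologically amenable actions in the sense of \cite{AR}. The purpose of this paper is to give a simpler proof of their results.

Throughout, $G$ is a countable discrete group, $X$ is a non-empty compact Hausdorff space on which $G$ acts by homeomorphisms, and Banach spaces are real. The part of $\ell^1(G)$ is played by a space $W_0(G,X)$ carrying a summation functional $\pi$. An invariant mean for the action is a $G$-fixed element of $W_0(G,X)^{**}$ taking the value $1$ on $\pi$.

\begin{thmA}[\cite{BNNW}]
The action of $G$ on $X$ has an invariant mean precisely when it is topologically amenable.
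\end{thmA}

The main theorem involves the kernel $N_0(G,X)$ of $\pi$, a canonical cocycle $J$ with values in this kernel, and the $\ell^1$-geometric modules, whose norm is additive on disjointly supported vectors. All of these are defined below.

\begin{thmB}[\cite{BNNW}]
Each of the following conditions implies the other two.
\begin{enumerate}
\item $G$ acts topologically amenably on $X$.
\item The Johnson class $[J]$ is zero in $H^1_b(G,N_0(G,X)^{**})$.
\item If $\E$ is an $\ell^1$-geometric $G$-$C(X)$-module and $p\geq1$, then $H^p_b(G,\E^*)=0$.
\end{enumerate}
\end{thmB}

A countable group is exact if and only if its action on its Stone-\v{C}ech compactification is topologically amenable \cite{AD,Ozawa}. Taking $X=\beta G$ therefore gives, as in \cite{BNNW}, the answer to a question of Higson.

\begin{cor}
Exactness of $G$ is equivalent to each of conditions (2) and (3) for $X=\beta G$, where $C(\beta G)=\ell^\infty(G)$.
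\end{cor}

The difficulty in Theorem B is that the hypothesis on $\E$ concerns disjoint supports, whereas amenability provides partitions of unity whose supports overlap. In \cite[Lemmas 6, 8, 9 and 10]{BNNW} this is overcome by passing to the dual class of $\ell^\infty$-geometric modules, proving an estimate for two overlapping functions, and extending it to any number of functions by an induction which needs a further approximation at each step. Monod \cite{Monod} independently gave a short proof of the analogous theorem for modules of type M. There the estimate for overlapping functions is the definition of the class, as it is in the recent account \cite{Awazu}, so it still has to be proved in order to obtain Theorem B.

Our simplification is to show that, for fixed $v\in\E$, the map $t\mapsto\norm{tv}$ agrees on non-negative functions with a \emph{linear} functional (Lemma \ref{norming}). This is a statement about one function and one vector, and it follows by summing a one-line inequality. Linearity then deals with any number of functions at once. The induction, its approximation argument and the $\ell^\infty$-geometric modules all disappear. We apply the resulting estimate directly to cocycles, so we also do without the module-valued means of \cite{BNNW}, the relative injectivity of \cite{Monod}, and the long exact sequence used in both. The proofs of Theorems A and B rely only on Urysohn's lemma and the theorems of Hahn--Banach, Banach--Alaoglu and Tychonoff.

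Several ideas come from earlier work. Cutting a function into horizontal layers, with a gap to separate supports, is the device of \cite[Lemma 8]{BNNW}. Lemma \ref{norming} is a module version of a classical fact about Kakutani's $L$-spaces \cite{Kakutani}: a lattice norm which is additive on disjoint elements is additive on the positive cone. Bernau \cite{Bernau} gave an elementary proof of that fact by duality. Averaging with finitely supported functions before taking a weak-* limit is Monod's method in \cite{Monod}. The separation argument for Theorem A adapts \cite[Theorem 8]{BNNW2}, and the normalisation which follows it is standard \cite{DN,Monod}. The passage from a primitive of $J$ to a mean is the classical one from \cite{Johnson}, used for actions in \cite{Awazu}.

\section{Norming functionals on geometric modules}

We begin with the definitions of \cite{BNNW}. The group acts on $C(X)$ by $(g\cdot t)(x)=t(g^{-1}x)$, and we identify scalars with constant functions.

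\begin{defn}
The space $W_{00}$ consists of the finitely supported families $f=(f_h)_{h\in G}$ in $C(X)$ for which $\sum_hf_h$ is a constant, denoted by $\pi(f)$. Its completion in the norm
\[
\norm{f}=\sup_{x\in X}\sum_{h\in G}|f_h(x)|
\]
is $W_0=W_0(G,X)$. The functional $\pi$ extends continuously to $W_0$. Its kernels in $W_{00}$ and $W_0$ are written $N_{00}$ and $N_0=N_0(G,X)$.
\end{defn}

The formula $(gf)_h=g\cdot f_{g^{-1}h}$ gives an isometric action on $W_0$ which preserves $\pi$. Let $\delta_g\in W_{00}$ be the family equal to $1$ at $g$ and to $0$ elsewhere, so that $g\delta_h=\delta_{gh}$. The bounded projection $f\mapsto f-\pi(f)\delta_e$ maps $W_0$ onto $N_0$ and $W_{00}$ onto $N_{00}$. Hence $N_{00}$ is dense in $N_0$.

\begin{defn}
A $G$-$C(X)$-module is a Banach space $\E$ with a linear isometric action of $G$ and a unital contractive representation of $C(X)$, related by $g(tv)=(g\cdot t)(gv)$.

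Vectors $v_1,v_2\in\E$ are called disjointly supported when $v_i=t_iv_i$ for some $t_1,t_2\in C(X)$ with disjoint (closed) supports. The module is $\ell^1$-geometric if all such pairs satisfy $\norm{v_1+v_2}=\norm{v_1}+\norm{v_2}$.
\end{defn}

The dual of a $G$-$C(X)$-module is again one, with $\pair{g\phi}{v}=\pair{\phi}{g^{-1}v}$ and $\pair{t\phi}{v}=\pair{\phi}{tv}$. The multiplication $(tf)_h=tf_h$ on $N_{00}$ extends by continuity to make $N_0$ a $G$-$C(X)$-module.

Suppose that $t_1,t_2\in C(X)$ have disjoint supports. By normality of $X$ and Urysohn's lemma they have \emph{cut-offs}: continuous functions $c_1,c_2:X\to[0,1]$ with disjoint supports such that $c_i=1$ on the support of $t_i$. Then $c_it_i=t_i$, and $c_it_j=0$ for $i\neq j$. In particular $t_1v$ and $t_2v$ are disjointly supported, for any vector $v$ in any module.

\begin{lemma}\label{dual}
The module $N_0^*$ is $\ell^1$-geometric.
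\end{lemma}

\begin{proof}
Let $\phi_i=t_i\phi_i\in N_0^*$, where $t_1,t_2$ have disjoint supports and cut-offs $c_1,c_2$. If $a_1,a_2$ lie in the unit ball of $N_0$ then so does $c_1a_1+c_2a_2$, since at each point of $X$ at most one $c_i$ is non-zero. Therefore
\[
\pair{\phi_1}{a_1}+\pair{\phi_2}{a_2}=\pair{\phi_1+\phi_2}{c_1a_1+c_2a_2}\leq\norm{\phi_1+\phi_2}.
\]
Taking the supremum gives $\norm{\phi_1}+\norm{\phi_2}\leq\norm{\phi_1+\phi_2}$, and the triangle inequality gives equality.
\end{proof}

We say that $\alpha\in\E^*$ \emph{norms} $v\in\E$ if $\norm{\alpha}\leq1$ and $\pair{\alpha}{v}=\norm{v}$. Every vector has a norming functional by the Hahn--Banach theorem. The next lemma is the key step.

\begin{lemma}\label{norming}
Let $\E$ be $\ell^1$-geometric. If $\alpha$ norms $v$, then $\alpha$ norms $tv$ for every $t\geq0$ in $C(X)$.
\end{lemma}

\begin{proof}
For each integer $j$ let $u_j=\min\{1,\max\{0,t-j\}\}$. Then $u_{-2}=u_{-1}=1$, $u_j=0$ for large $j$, and $\sum_{j\geq0}u_j=t$.

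The functions $u_j$ and $1-u_{j-2}$ take values in $[0,1]$ and are supported in the disjoint closed sets $\{t\geq j\}$ and $\{t\leq j-1\}$. So $\norm{u_jv}+\norm{(1-u_{j-2})v}=\norm{(u_j+1-u_{j-2})v}\leq\norm{v}$, and hence
\[
\norm{u_jv}\leq\norm{v}-\norm{(1-u_{j-2})v}\leq\pair{\alpha}{v}-\pair{\alpha}{(1-u_{j-2})v}=\pair{\alpha}{u_{j-2}v}.
\]
Summing over $j\geq0$ gives $\norm{tv}\leq\pair{\alpha}{tv}+2\norm{v}$. Apply this to $nt$, divide by $n$ and let $n\to\infty$ to get $\norm{tv}\leq\pair{\alpha}{tv}$. The opposite inequality holds because $\norm{\alpha}\leq1$.
\end{proof}

\begin{lemma}\label{estimate}
Let $\E$ be $\ell^1$-geometric, let $t_1,\dots,t_m\in C(X)$, and let $\phi_1,\dots,\phi_m\in\E^*$ have norm at most $M$. Then $\norm{\sum_it_i\phi_i}\leq M\,\norm{\sum_i|t_i|}_\infty$.
\end{lemma}

\begin{proof}
Given $v\in\E$, choose $\alpha$ norming $v$. By Lemma \ref{norming}, $\norm{t_iv}\leq\norm{t_i^+v}+\norm{t_i^-v}=\pair{\alpha}{|t_i|v}$. Thus
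\[
\Big|\Big\langle\sum_it_i\phi_i,v\Big\rangle\Big|\leq M\sum_i\norm{t_iv}\leq M\Big\langle\alpha,\sum_i|t_i|v\Big\rangle\leq M\Big\lVert\sum_i|t_i|\Big\rVert_\infty\norm{v}.\qedhere
\]
\end{proof}

\section{Invariant means and almost invariant functions}

In this section we prove Theorem A. The two notions it compares are as follows.

\begin{defn}\label{amenable}
The action is topologically amenable if $W_{00}$ contains a sequence $f^n$ with all $f^n_h\geq0$ and $\pi(f^n)=1$, such that $\norm{gf^n-f^n}\to0$ for each $g\in G$.

An invariant mean for the action is a functional $\mu\in W_0^{**}$ with $\mu(\pi)=1$ and $\mu(g\phi)=\mu(\phi)$ for all $g\in G$ and $\phi\in W_0^*$.
\end{defn}

Note that the terms of such a sequence satisfy $\norm{f^n}=1$.

\begin{thmA}
The action of $G$ on $X$ has an invariant mean precisely when it is topologically amenable.
\end{thmA}

\begin{proof}
A sequence as in Definition \ref{amenable} has a weak-* cluster point in $W_0^{**}$. This is an invariant mean, because $\pi(f^n)=1$ and $\pair{g\phi-\phi}{f^n}=\pair{\phi}{g^{-1}f^n-f^n}\to0$.

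Now let $\mu$ be an invariant mean. Fix a finite set $S\subseteq G$ and $\varepsilon>0$, and define
\[
T:W_0\to\bigoplus_{g\in S}W_0,\qquad Tf=(gf-f)_{g\in S},
\]
where the sum has the maximum norm. Suppose that a bounded functional $\lambda=(\phi_g)_{g\in S}$ on the sum vanishes on $T(N_{00})$. Then $\lambda\circ T$ vanishes on $N_0=\ker\pi$, so
\[
\lambda(T\delta_e)\,\pi=\lambda\circ T=\sum_{g\in S}(g^{-1}\phi_g-\phi_g).
\]
Applying $\mu$ gives $\lambda(T\delta_e)=0$. By the Hahn--Banach theorem $T\delta_e$ lies in the closure of $T(N_{00})$. Hence for some $a\in N_{00}$ the element $f=\delta_e-a\in W_{00}$ satisfies $\pi(f)=1$ and $\norm{gf-f}<\varepsilon$ for all $g\in S$.

It remains to make $f$ non-negative. For $\xi\in\ell^1(G)$ with $\norm{\xi}_1\geq1$ put $P\xi=|\xi|/\norm{\xi}_1$. For two such vectors,
\[
\norm{P\xi-P\eta}_1\leq\frac{\norm{\xi-\eta}_1+\big|\norm{\xi}_1-\norm{\eta}_1\big|}{\norm{\xi}_1}\leq2\norm{\xi-\eta}_1.
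\]
Since $\sum_h|f_h|\geq\pi(f)=1$, we may apply $P$ to $f$ at each point of $X$. The result $Pf$ is a non-negative element of $W_{00}$ with $\pi(Pf)=1$. Moreover $gPf=P(gf)$, so $\norm{gPf-Pf}<2\varepsilon$ for $g\in S$. Letting $S$ increase to $G$ and $\varepsilon$ decrease to $0$ produces the required sequence.
\end{proof}

\section{Averaging and bounded cohomology}

Let $G$ act by linear isometries on a Banach space $F$. Recall that $H^*_b(G,F)$ is the cohomology of the complex whose $p$-cochains are the bounded equivariant maps $\phi:G^{p+1}\to F$, with differential
\[
d\phi(g_0,\dots,g_{p+1})=\sum_{i=0}^{p+1}(-1)^i\phi(g_0,\dots,\widehat{g_i},\dots,g_{p+1}).
\]
We use the same formula for maps which are not equivariant, and write $\norm{\phi}$ for the supremum norm.

\begin{defn}
The Johnson class is the element of $H^1_b(G,N_0^{**})$ represented by the cocycle $J(g_0,g_1)=\delta_{g_1}-\delta_{g_0}$, whose values lie in $N_0\subseteq N_0^{**}$.
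\end{defn}

\begin{thmB}
Each of the following conditions implies the other two.
\begin{enumerate}
\item $G$ acts topologically amenably on $X$.
\item The Johnson class $[J]$ is zero in $H^1_b(G,N_0(G,X)^{**})$.
\item If $\E$ is an $\ell^1$-geometric $G$-$C(X)$-module and $p\geq1$, then $H^p_b(G,\E^*)=0$.
\end{enumerate}
\end{thmB}

\begin{proof}
We begin by showing that (1) implies (3). Let $\phi:G^{p+1}\to\E^*$ be a bounded equivariant cocycle. For $f\in W_{00}$ define $\psi_f:G^p\to\E^*$ by the finite sum
\[
\psi_f(\bg)=\sum_{h\in G}f_h\,\phi(h,\bg).
\]
This is linear in $f$, and for $k\in G$ and $\bg\in G^p$ we have
\[
\norm{\psi_f}\leq\norm{f}\norm{\phi},\qquad d\psi_f=\pi(f)\phi,\qquad k\big(\psi_f(\bg)\big)=\psi_{kf}(k\bg).
\]
The first formula is Lemma \ref{estimate}. For the second, the equation $d\phi(h,g_0,\dots,g_p)=0$ says that the map $\bg\mapsto\phi(h,\bg)$ has differential $\phi$; multiply by $f_h$ and sum over $h$. The third is obtained by summing the identity $k\big(f_h\,\phi(h,\bg)\big)=(kf)_{kh}\,\phi(kh,k\bg)$.

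Take $f^n$ as in Definition \ref{amenable}. The maps $\psi_{f^n}$ satisfy $d\psi_{f^n}=\phi$ and take values in the weak-* compact ball of radius $\norm{\phi}$ in $\E^*$. A subnet therefore converges pointwise, in the weak-* topology, to a map $\psi$ with $\norm{\psi}\leq\norm{\phi}$ and $d\psi=\phi$. Each $k\in G$ acts weak-* continuously on $\E^*$, and
\[
\norm{k\big(\psi_{f^n}(\bg)\big)-\psi_{f^n}(k\bg)}=\norm{\psi_{kf^n-f^n}(k\bg)}\leq\norm{kf^n-f^n}\norm{\phi}\to0.
\]
So $\psi$ is equivariant, and $[\phi]=0$.

To see that (3) implies (2), take $p=1$ and $\E=N_0^*$, which is $\ell^1$-geometric by Lemma \ref{dual}.

Finally we show that (2) implies (1). Write $J=d\psi$ with $\psi:G\to N_0^{**}$ equivariant, and let $b=\psi(e)$. Evaluating at $(e,g)$ gives
\[
g\delta_e-\delta_e=gb-b\qquad(g\in G).
\]
The second adjoint of the inclusion $N_0\to W_0$ is equivariant and extends that inclusion, so we may read this equation in $W_0^{**}$. There $b(\pi)=0$, as $\pi$ vanishes on $N_0$. Thus $\mu=\delta_e-b$ is fixed by $G$ and satisfies $\mu(\pi)=1$. It is an invariant mean, and the action is topologically amenable by Theorem A.
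\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} C.~Anantharaman-Delaroche, \emph{Amenability and exactness for dynamical systems and their $C^*$-algebras}, Trans. Amer. Math. Soc. 354 (2002), 4153--4178.

\bibitem{AR} C.~Anantharaman-Delaroche and J.~Renault, \emph{Amenable groupoids}, Monographies de L'Enseignement Math\'ematique 36, Geneva, 2000.

\bibitem{Awazu} H.~Awazu, \emph{Amenability of group actions on compact spaces and the associated Banach algebras}, arXiv:2504.08357.

\bibitem{Bernau} S.~J.~Bernau, \emph{Additivity and superadditivity in $L_p$-spaces}, Math. Proc. Cambridge Philos. Soc. 100 (1986), 133--136.

\bibitem{BNNW} J.~Brodzki, G.~A.~Niblo, P.~W.~Nowak and N.~Wright, \emph{Amenable actions, invariant means and bounded cohomology}, arXiv:1004.0295.

\bibitem{BNNW2} J.~Brodzki, G.~A.~Niblo, P.~W.~Nowak and N.~Wright, \emph{A homological characterization of topological amenability}, arXiv:1008.4154.

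\bibitem{BNW} J.~Brodzki, G.~A.~Niblo and N.~Wright, \emph{A cohomological characterisation of Yu's Property A for metric spaces}, arXiv:1002.5040.

\bibitem{DN} R.~G.~Douglas and P.~W.~Nowak, \emph{Invariant expectations and vanishing of bounded cohomology for exact groups}, arXiv:1001.0718.

\bibitem{Johnson} B.~E.~Johnson, \emph{Cohomology in Banach algebras}, Mem. Amer. Math. Soc. 127, 1972.

\bibitem{Kakutani} S.~Kakutani, \emph{Concrete representation of abstract $(L)$-spaces and the mean ergodic theorem}, Ann. of Math. 42 (1941), 523--537.

\bibitem{Monod} N.~Monod, \emph{A note on topological amenability}, arXiv:1004.0199.

\bibitem{Ozawa} N.~Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 691--695.

\end{thebibliography}

\end{document}
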